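\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\wind}{\operatorname{w}}
\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\normalsize\textbf{MOMENTS AND THE INVERSE PROBLEM FOR EXPONENTIAL FUNCTIONALS\\ OF L\'EVY PROCESSES ON A FINITE TIME HORIZON}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
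\maketitle

\paragraph{Abstract}
Let $\xi$ be a L\'evy process and let $t>0$ be one deterministic time. We ask whether the law of $\int_0^te^{\xi_s}ds$ determines the law of $\xi$, and we find the sharp moment condition under which it does. If the functional has finite moments of all orders, the answer is yes, even when its moment problem is indeterminate. No finite number of moments is enough: for all $p$ and $d$ there is a $d$-parameter family of distinct compound Poisson processes, with exponential moments of order $p$, whose functionals have the same law. These families come from an index formula for the map that sends a L\'evy density to the law of the functional. As an application, we obtain distinct arbitrage-free exponential L\'evy models in which the Asian options of a given maturity have the same prices at all strikes.

\paragraph{Keywords:} L\'evy processes; Exponential functionals; Inverse problems; Complex analysis; Asian options

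\section{Introduction, Background and Motivation}

A L\'evy process $\xi$ with Laplace exponent $\psi$ has the exponential functional
\[
I_\xi(t):=\int_0^te^{\xi_s}ds,\qquad t\ge0 .
\]
If $t$ is replaced by an independent exponential time $e_q$, its moments satisfy
\begin{equation}\label{exprec}
(q-\psi(z))\,\E[I_\xi(e_q)^z]=z\,\E[I_\xi(e_q)^{z-1}]
\end{equation}
wherever they are finite. Solving \eqref{exprec} for the moments leads to Bernstein-gamma functions, see \cite{ps18,bs21}. Solving it for $\psi$ recovers the process from the law of the functional. At a deterministic time, the moments $M_t(z):=\E[I_\xi(t)^z]$ satisfy instead
\[
\partial_tM_t(z)-\psi(z)M_t(z)=zM_t(z-1),
\]
and the law at a single time does not give the first term. In this work we determine when $\psi$ can still be recovered. Our main results, Theorems \ref{thm:unique} and \ref{thm:nonunique}, state that for every $t>0$,
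\begin{equation}\label{headline}
\E[I_\xi(t)^p]<\infty\ \text{ for all }p>0\quad\Longrightarrow\quad\text{the law of $I_\xi(t)$ determines the law of $\xi$},
\end{equation}
and that this is false if the hypothesis is imposed only up to some finite $p$, however large.

The problem of describing $I_\xi(t)$ at a fixed time goes back to \cite{cpy97}. Salminen and Vostrikova \cite{sv18} computed its integer moments. Barker and Savov \cite{bs21} obtained its complex moments when $-\xi$ is a subordinator, and proposed their results as a first step towards general L\'evy processes. Further moment identities and large-time asymptotics are in \cite{pss23,ms23}, and \cite{by05,ms25} are surveys. These works pass from the process to the functional. The opposite direction has been studied on the infinite horizon, by Behme and Lindner \cite{bl15} for injectivity and by Belomestny and Panov \cite{bp13} for estimation. Uniqueness questions for Wiener--Hopf factors are treated in \cite{cd20,k20,dstw24}, and the recovery of $\psi$ from European derivatives in \cite{bh19}. We know of no earlier treatment of the inverse problem on a finite horizon.

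The integer moments of $I_\xi(t)$ determine $\psi(1),\psi(2),\dots$, so \eqref{headline} is easy when the positive jumps are bounded. In general these numbers do not determine $\psi$, and we have to use $M_t$ off the real axis. There the ratio $M_t(z-1)/M_t(z)$ gives $\psi(z)-\psi(z-1)$ at suitable points, up to a doubly exponentially small error. The way these points are chosen and exploited is in the spirit of the Wiman--Valiron method and of Borel's theorem on sums of exponentials.

For the counterexamples we linearise the map from the L\'evy density to the law of $I_\xi(t)$. Up to a compact operator, the linearisation is a pair of Wiener--Hopf operators, one for large positive and one for large negative jumps. Its index is therefore a difference of two winding numbers. Using the Bernstein-gamma formula of \cite{bs21}, we show that this index is at least of order $\lambda^2$ near a Poisson process of large rate $\lambda$.

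The paper is organised as follows. Section \ref{sec:main} sets the notation and states the results. Section \ref{sec:unique} proves uniqueness. Section \ref{sec:index} proves the index formula and constructs the counterexamples. Section \ref{sec:lemmas} contains the proofs of the lemmas used on the way.

\section{Main Results}\label{sec:main}

\subsection{Preliminary Definitions and Notation}

L\'evy processes are real-valued and not killed. We write $\Pi$ for the L\'evy measure of $\xi$ and $\psi(z):=\log\E[e^{z\xi_1}]$ wherever this is finite. The setting of \cite{bs21} is $\xi=-X$ and $\psi=-\phi$, for a subordinator $X$ with Bernstein function $\phi$. For a measure or a density $\mu$ on $\R$ we put $\hat\mu(z):=\int e^{zy}\mu(dy)$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{definition}
We say that $\xi$ is \emph{determined at time $t$} if every L\'evy process $\tilde\xi$ with $I_{\tilde\xi}(t)\stackrel{d}{=}I_\xi(t)$ has the same law as $\xi$.
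\end{definition}

The functional $I_\xi(t)/t$ is the functional at time $1$ of the process $(\xi_{ts})_{s\ge0}$. We therefore take $t=1$ in all proofs, and write $I:=I_\xi(1)$ and $M:=M_1$. For real $w\ge1$, Jensen's inequality gives
\begin{equation}\label{jensen}
s^we^{-sw|\psi(1)|}\le M_s(w)\le s^we^{s\max\{\psi(w),0\}} .
\end{equation}
Also $I\ge e^{\xi_{1/2}}I'$ with $I'>0$ independent of $\xi_{1/2}$. Hence $M(w)<\infty$ if and only if $\psi(w)<\infty$. Taking expectations in $I_\xi(s)^z=z\int_0^se^{\xi_u}(I_\xi(s)-I_\xi(u))^{z-1}du$ gives the known recurrence (see \cite{cpy97,sv18})
\begin{equation}\label{rec}
M_s(z)=z\int_0^se^{(s-u)\psi(z)}M_u(z-1)\,du,
\end{equation}
valid if $\Re z>0$ and $\psi(\max\{\Re z,1\})<\infty$.

\begin{definition}\label{def:FG}
For a compound Poisson process of rate $\lambda=\Pi(\R)$ we set
\[
F(z):=e^\lambda\,\E[I^z],\qquad G(z):=(1+z)\,e^\lambda\int_0^1\E\big[(I_\xi(1)-I_\xi(s))^z\big]ds .
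\]
\end{definition}

Suppose that $f$ is continuous and zero-free on the line $\Re z=x$ and tends to $1$ at both ends. Then $\wind(f,x)$ denotes the winding number of $b\mapsto f(x+ib)$ about $0$.

\begin{definition}\label{def:Phi}
For $a\ge1$ let $\X_a$ be the real Banach algebra $L^1(\R,e^{a|y|}dy)$. For $h_1,\dots,h_n\in\X_a$, let $\mu_n(h_1,\dots,h_n)$ be the image of the measure $\prod_ih_i(y_i)\,dy_i\,ds_i$ on $(\R\times[0,1])^n$ under the map
\[
(y_i,s_i)_{i\le n}\longmapsto\log\int_0^1\exp\Big(\sum_iy_i\ind{\{s_i\le u\}}\Big)du .
\]
With $\mu_n(\rho):=\mu_n(\rho,\dots,\rho)$ and $\mu_0:=\delta_0$, we define
\begin{equation}\label{Phi}
\Phi(\rho):=-\delta_0+\sum_{n\ge0}\frac{(1-n)\mu_n(\rho)+\rho*\mu_n(\rho)}{n!},\qquad\rho\in\X_a .
\end{equation}
\end{definition}

We identify a non-negative $\rho\in\X_a$ with the compound Poisson process that has L\'evy density $\rho$. Then $\mu:=\sum_n\mu_n(\rho)/n!$ is $e^\lambda$ times the law of $\log I$, and $\hat\mu=F$.

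\subsection{Uniqueness, Non-Uniqueness and an Index Formula}

Our first result needs no assumption on the Gaussian part, the small jumps or the negative jumps.

\begin{theorem}\label{thm:unique}
Let $t>0$ and let $\xi$ be a L\'evy process with $\E[I_\xi(t)^p]<\infty$ for all $p>0$. Then $\xi$ is determined at time $t$.
\end{theorem}

\begin{remark}
The theorem is not a consequence of moment determinacy. Take a jump diffusion with L\'evy density $e^{-y^2/2}$, and multiply this density by $1+\varepsilon\sin(2\pi y)$ with $|\varepsilon|\le1$, as in Stieltjes' classical example. This changes none of the numbers $\psi(n)$, $n\in\N$. By \eqref{rec} it changes no integer moment of $I_\xi(t)$, at any time. Theorem \ref{thm:unique} shows that the laws of $I_\xi(t)$ are nevertheless all different.
\end{remark}

The next theorem shows that the moment condition is sharp.

\begin{theorem}\label{thm:nonunique}
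Let $t>0$, $p\ge1$ and $d\in\N$. There are compound Poisson processes $\xi^\theta$, $\theta\in(-1,1)^d$, with pairwise distinct laws and with $\E[e^{p|\xi^\theta_1|}]<\infty$, such that the law of $I_{\xi^\theta}(t)$ does not depend on $\theta$. Their L\'evy densities form a real-analytic family in $\X_p$.
\end{theorem}

Its proof rests on the following description of the map from the process to the functional.

\begin{theorem}\label{thm:index}
Let $a\ge1$.
\begin{enumerate}
\item The map $\Phi:\X_a\to\X_a$ is real-analytic. Two non-negative $\rho,\tilde\rho\in\X_a$ give the same law of $I$ if and only if $\Phi(\rho)=\Phi(\tilde\rho)$.
\item Let $\rho\ge0$. Suppose that $F$ has no zero on $\Re z=-a$ and that $G$ has no zero on $\Re z=a$. Then $\Phi'(\rho)$ is a Fredholm operator on $\X_a$, and
\begin{equation}\label{index}
\operatorname{ind}\Phi'(\rho)=\wind(F,-a)-\wind(G,a).
\end{equation}
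\end{enumerate}
\end{theorem}

\begin{remark}
On an exponential horizon the Mellin transform is given by Bernstein-gamma functions and has no zeros in its strip of definition, see \cite{ps18}. On a finite horizon $F$ and $G$ can have zeros, and \eqref{index} shows that these govern the local failure of uniqueness.
\end{remark}

\subsection{Application to Asian Options}

Consider an exponential L\'evy model $S_s=S_0e^{\xi_s}$ with interest rate $\gamma$. Under the pricing measure $\psi(1)=\gamma$. The Asian call with maturity $t$ and strike $K$ costs $e^{-\gamma t}\E[(S_0I_\xi(t)/t-K)^+]$, so knowing these prices for all $K$ is the same as knowing the law of $I_\xi(t)$.

\begin{theorem}\label{thm:asian}
Let $t>0$, $\gamma\in\R$ and $d\in\N$. There is a $d$-parameter family of pairwise distinct exponential L\'evy models, all with $\psi(1)=\gamma$, in which the Asian calls of maturity $t$ have the same prices for all strikes.
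\end{theorem}

\begin{remark}
European calls of maturity $t$ determine the law of $\xi_t$, so they distinguish any two of these models. By Theorem \ref{thm:unique}, Asian calls of one maturity do identify the model when $S_t$ has moments of all orders. The models of Theorem \ref{thm:asian} have a moment of some order greater than $1$. We do not show that the normalisation $\psi(1)=\gamma$ can be combined with an arbitrary $p$ in Theorem \ref{thm:nonunique}.
\end{remark}

\section{Proof of Uniqueness}\label{sec:unique}

Let $\xi$ be as in Theorem \ref{thm:unique} and let $I_{\tilde\xi}(1)\stackrel{d}{=}I$. Tildes mark the quantities attached to $\tilde\xi$. Both exponents are holomorphic on $\Re z>0$ and continuous up to the boundary, and $M=\tilde M$ there. We must show that $D:=\psi-\tilde\psi$ vanishes. Throughout we write $z=x+iy$.

By \eqref{rec}, $M_s(n)$ is a function of $s,\psi(1),\dots,\psi(n)$ which is strictly increasing in $\psi(n)$. By induction,
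\begin{equation}\label{integers}
D(n)=0,\qquad n\in\N .
\end{equation}
A bounded holomorphic function on $\Re z>0$ that vanishes on $\N$ is identically zero, by the Blaschke condition. If $\Pi$ and $\tilde\Pi$ both vanish on some $(c,\infty)$, $c\ge1$, this applies to $e^{-cz}(1+z)^{-2}D(z)$ and we are done. If only one of them vanishes on a half-line, then one exponent grows at most exponentially and the other faster, which contradicts \eqref{integers}. So \emph{we assume from now on that both supports are unbounded above}.

Put
\[
P_1(z):=\int_{(1,\infty)}e^{zu}\Pi(du),\qquad P:=P_1+\tilde P_1,\qquad V:=\log P,\qquad\nu:=V',
\]
the last two on $[0,\infty)$. Then $\nu(x)$ and $V''(x)$ are the mean and the variance of the probability measure $P(x)^{-1}e^{xu}(\Pi+\tilde\Pi)(du)$ on $(1,\infty)$. Thus $V$ is convex and increasing, $V(x)/x\to\infty$ and $P(x-1)/P(x)\to0$. The same limits hold for $P_1$ and $\tilde P_1$ separately. The L\'evy--Khintchine formula gives, for $x\ge0$,
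\begin{equation}\label{LK}
\psi(z)=P_1(z)+O(|1+z|^2e^x),\qquad|D(z)|\le C|1+z|^2P(x).
\end{equation}

We need three lemmas, which are proved in Section \ref{sec:lemmas}. The first compares the exponents on the real axis, and the second compares them off it.

\begin{lemma}\label{lem:real}
As $x\to\infty$, we have $\psi(x)\sim\tilde\psi(x)\sim P(x)/2$ and $|D(x)|\le Cx\,P(x-1)/P(x)$.
\end{lemma}

\begin{lemma}\label{lem:complex}
Let $x$ be large and $|y|\le1$, and suppose that
\begin{equation}\label{good}
\max\{\Re\psi(z),\Re\tilde\psi(z)\}\le-\tfrac15P(x),\qquad\Re\psi(z-1)\ge\tfrac18P(x-1).
\end{equation}
Then $|D(z)-D(z-1)|\le e^{-P(x-1)/20}$.
\end{lemma}

The third is a minimum modulus estimate of a classical type.

\begin{lemma}\label{lem:minmod}
Let $f\not\equiv0$ be holomorphic on $\Re z>1$, with $\log|f(z)|\le V(x)$. Then for all large $x$ outside a set of finite Lebesgue measure, and all $|y|\le1$,
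\[
\log|f(x+iy)|\ge-(xV(x))^{16}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Put $g(x):=\nu(x)-\nu(x-1)$ for $x\ge2$.

\emph{Step 1: bounded $g$.} In this case $V(x)=O(x^2)$. By \eqref{LK} and Lemma \ref{lem:real}, there is $C_1$ such that $f(z):=(1+z)^{-2}D(z)$ satisfies $|f|\le C_1$ on the two sides of the first quadrant and $|f(z)|\le C_1e^{C_1x^2}$ inside it. For $\varepsilon>0$, the function $f(z)e^{i\varepsilon z^2}$ is bounded by $C_1$ in the sector $2\varepsilon y\ge C_1x$. The rest of the quadrant is a sector of opening less than $\pi/2$, so the same bound holds there by the Phragm\'en--Lindel\"of principle. Let $\varepsilon\to0$ and use $f(\bar z)=\overline{f(z)}$. We see that $f$ is bounded on $\Re z>0$, and \eqref{integers} gives $D\equiv0$.

In the remaining steps $g$ is unbounded, and we suppose that $D\not\equiv0$. Then $\Delta(z):=D(z)-D(z-1)$ is not identically zero. Otherwise $D$ would extend to an entire periodic function of polynomial growth, which is constant, and so zero by \eqref{integers}.

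\emph{Step 2: choice of $x$.} For all large $x$ outside a set $E$ of finite measure we have
\begin{gather}
V\Big(u+\frac{240}{V(u)}\Big)\le2V(u)\ \text{ for }u\in\{x-1,x\},\qquad\nu(x-1)\le V(x-1)^2,\label{borel}\\
\log|\Delta(z)|\ge-(xV(x))^{16},\qquad\log|D(z-1)|\ge-(xV(x-1))^{16}\qquad(|y|\le1).\label{lower}
\end{gather}
The first inequality is Borel's lemma \cite[Lemma 2.4]{h64}, applied to $T=V/240$. It states that a continuous increasing function $T\ge1$ satisfies $T(u+1/T(u))\le2T(u)$ off a set of finite measure. The second holds because $\int^\infty\nu/V^2<\infty$. The bounds \eqref{lower} are Lemma \ref{lem:minmod} for constant multiples of $(1+z)^{-2}\Delta(z)$ and $(1+z)^{-2}D(z)$.

Let $K$ be large and let $X$ be the first point at which $g=K$. For one of the values $b\in\{X-1,X-\frac12\}$ we have $\nu(b+\frac12)-\nu(b)\ge K/2$. On $J:=[b+\frac12,b+1]$ this gives $g(x)\ge\nu(x)-\nu(b)\ge K/2$. Since $V''=\nu'$ and $\nu(b)-\nu(b-\frac12)\le g(b)\le K$,
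\[
\int_J\frac{V''(x)+V''(x-1)}{g(x)^2}\,dx\le\int_J\frac{\nu'(x)\,dx}{(\nu(x)-\nu(b))^2}+\frac{4}{K^2}\big(\nu(b)-\nu(b-\tfrac12)\big)\le\frac6K .
\]
As $K\to\infty$, the interval $J$ moves to infinity, so the measure of $E\cap J$ tends to $0$. Hence there is a sequence of points $x\notin E$, $x\to\infty$, along which
\begin{equation}\label{conc}
g(x)\to\infty,\qquad V''(x)+V''(x-1)=o(g(x)^2).
\end{equation}
All limits below are taken along this sequence.

\emph{Step 3: choice of $y$.} There is $y\in(0,4\pi/(3g(x))]$ with
\[
\cos(y\nu(x))\le-\tfrac12,\qquad\cos(y\nu(x-1))\ge\tfrac3{10}.
\]
Indeed, if $\nu(x)\ge\frac53\nu(x-1)$, take $y=2\pi/(3\nu(x))$. Otherwise there is $k\in\N$ with $kg(x)/\nu(x-1)\in[\frac13,\frac23]$, and we take $y=2\pi k/\nu(x-1)$.

By the Cauchy--Schwarz inequality and \eqref{conc},
\[
\big|P_1(z)-e^{iy\nu(x)}P_1(x)\big|\le y\sqrt{V''(x)}\,P(x)=o(P(x)).
\]
With \eqref{LK} and Lemma \ref{lem:real}, this gives $\psi(z)=(\frac12e^{iy\nu(x)}+o(1))P(x)$. The same holds for $\tilde\psi$, and with $z-1,x-1$ in place of $z,x$. So \eqref{good} holds, and Lemma \ref{lem:complex} yields
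\begin{equation}\label{tiny}
|\Delta(z)|\le e^{-P(x-1)/20}.
\end{equation}

\emph{Step 4: contradiction.} Comparing \eqref{tiny} with \eqref{lower}, we get $P(x-1)\le20(xV(x))^{16}$, and hence $V(x)\ge P(x-1)^{1/17}$ for large $x$. Therefore $(xV(x-1))^{16}$ is both $o(V(x))$ and $o(P(x-1))$. From $D(z)=D(z-1)+\Delta(z)$, \eqref{lower} and \eqref{tiny}, we conclude that
\begin{equation}\label{notsmall}
\log|D(z)|\ge-o(V(x)).
\end{equation}

On the other hand, convexity gives $\nu(x)\ge V(x)-V(x-1)\ge V(x)/2$. By \eqref{borel}, $\nu(x-1)=o(\nu(x))$, so $y\le9/\nu(x)$. Consider the upper half-disc with centre $x$ and radius $120/\nu(x)\le240/V(x)$. On it, $\log|D|\le(2+o(1))V(x)$ by \eqref{LK} and \eqref{borel}. At a point $w$ of its diameter, Lemma \ref{lem:real}, \eqref{borel} and convexity give
\[
\log|D(w)|\le V(w-1)-V(w)+O(\log x)\le2V(x-1)-V(x)+O(\log x)=-(1-o(1))V(x).
\]
The harmonic measure of the semicircle, seen from $z$, is at most $\frac4\pi\arctan\frac9{120}<\frac1{10}$. By the two-constants theorem, $\log|D(z)|\le-(\frac7{10}-o(1))V(x)$. This contradicts \eqref{notsmall}.
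\end{proof}

\section{Proofs of the Index Formula and of Non-Uniqueness}\label{sec:index}

We use Krein's theorem \cite{k62}. Let $k\in L^1(\R)$, and suppose that $1+\hat k$ has no zero on $i\R$. Then $h\mapsto h+\ind{\R_+}(k*h)$ is a Fredholm operator on $L^1(\R_+)$, of index $-\wind(1+\hat k,0)$.

\begin{proof}[Proof of Theorem \ref{thm:index}]
(1) The map in Definition \ref{def:Phi} is bounded in modulus by $\sum_i|y_i|$. For $s_1<1$ it is smooth in $y_1$ with positive derivative. So for $n\ge1$, $\mu_n$ is a multilinear map into $\X_a$ of norm at most $1$, and \eqref{Phi} is an everywhere convergent power series in $\X_a$.

Let $\rho\ge0$, and put $f_n:=\widehat{\mu_n(\rho)}/n!$ and $F_s:=e^{\lambda s}M_s$. Conditioning on the number of jumps, and then using \eqref{rec}, we find
\begin{equation}\label{Fs}
F_s(z)=s^z\sum_{n\ge0}s^nf_n(z),\qquad F_s(z)=z\int_0^se^{(s-u)\hat\rho(z)}F_u(z-1)\,du .
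\end{equation}
Differentiating both expressions at $s=1$ gives $zF(z)+\sum_nnf_n(z)=\hat\rho(z)F(z)+zF(z-1)$. Thus
\begin{equation}\label{PhiF}
1+\widehat{\Phi(\rho)}(z)=(z+1)F(z)-zF(z-1),\qquad0\le\Re z\le1,
\end{equation}
where the case $\Re z=0$ follows by continuity.

The law of $I$ determines $e^{-\lambda}=\mathbb P(I=1)$, hence $F$, and hence $\Phi(\rho)$. Conversely, let $\Phi(\rho)=\Phi(\tilde\rho)$. By \eqref{PhiF}, $(z+1)(F-\tilde F)(z)$ extends from the strip $|\Re z|\le1$ to an entire function of period $1$ and of at most linear growth. This function is constant and vanishes at $z=-1$. So $F=\tilde F$, and the laws agree.

(2) For $\lambda=0$ the derivative is the identity, so let $\lambda>0$. Take $\tau,\sigma$ uniform on $[0,1]$ and $Y$ with density $\rho/\lambda$, independent of each other and of $\xi$. Put
\[
J_y(s):=\int_0^1\exp\big(\xi_u+y\ind{\{u\ge\tau\}}+Y\ind{\{u\ge s\}}\big)du,\qquad J_\infty(s):=\int_\tau^1\exp\big(\xi_u+Y\ind{\{u\ge s\}}\big)du,
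\]
and, for $y\in(-\infty,\infty]$,
\[
k_y:=\lambda e^\lambda\big(\Law(\log J_y(0))-\Law(\log J_y(\sigma))\big).
\]
Differentiating \eqref{Phi} term by term gives
\begin{equation}\label{deriv}
\Phi'(\rho)h=h*\mu+\int_\R h(y)\,k_y\,dy .
\end{equation}

Given $\xi,\tau,\sigma$, each of the variables $J$ has the form $A+Be^Y$ with $A\ge0$ and $B>0$. Its conditional law is absolutely continuous and depends continuously on $(A,B)$ in total variation. Let $Z:=\exp(|Y|+\sum_{u\le1}|\xi_u-\xi_{u-}|)$, so that $\E[Z^a]<\infty$. Then
\[
e^{\min\{y,0\}}Z^{-1}\le J_y\le e^{\max\{y,0\}}Z .
\]
Moreover $e^{-y}J_y$ tends to $J_\infty$ as $y\to\infty$, and to $\infty$ as $y\to-\infty$. Write $T_y$ for translation by $y$. Dominated convergence and Scheff\'e's lemma now show the following:
\begin{itemize}
\item $y\mapsto k_y$ is continuous from $\R$ to $\X_a$;
\item $\|k_y\|=o(e^{a|y|})$ as $y\to-\infty$;
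\item as $y\to\infty$, $T_{-y}k_y\to k_\infty$ in $L^1(\R,e^{av}dv)$, and $\|\ind{\R_-}k_y\|$ stays bounded.
\end{itemize}

Recall that $\mu-\delta_0\in\X_a$, and define
\[
W_-h:=\ind{\R_-}\big(\mu*(\ind{\R_-}h)\big),\qquad W_+h:=\ind{\R_+}\big((\mu+k_\infty)*(\ind{\R_+}h)\big).
\]
By \eqref{deriv} and the three properties above, $(\Phi'(\rho)-W_--W_+)h=\int h(y)K_y\,dy$, where $y\mapsto K_y\in\X_a$ is continuous on each half-line, has one-sided limits at $0$, and satisfies $\|K_y\|=o(e^{a|y|})$ as $|y|\to\infty$. The set $\{e^{-a|y|}K_y\}$ is therefore relatively compact, and the difference is a compact operator.

It remains to identify the symbols. That of $W_-$ is $\hat\mu=F$ on $\Re z=-a$. For $W_+$, let $0<\Re z\le a$ and put
\begin{equation}\label{Cs}
C_s(z):=e^{\lambda s}\int_0^s\E\big[(I_\xi(s)-I_\xi(u))^z\big]du=\int_0^se^{(s-u)\hat\rho(z)}F_u(z)\,du,
\end{equation}
so that $G=(1+z)C_1$. Conditioning on the number of jumps gives $C_s=s^{z+1}\sum_ns^nc_n$, where
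\[
\sum_nnc_n=\lambda e^\lambda\E[J_\infty(\sigma)^z],\qquad\hat\rho\,C_1=\lambda e^\lambda\E[J_\infty(0)^z].
\]
Since $\partial_sC_s=\hat\rho C_s+F_s$, evaluation at $s=1$ yields
\begin{equation}\label{Gsymbol}
G=F+\hat k_\infty .
\end{equation}
So the symbol of $W_+$ is $G$ on $\Re z=a$. We remove the exponential weights, reflect $\R_-$, and apply Krein's theorem on each half-line. This gives $\operatorname{ind}W_+=-\wind(G,a)$ and $\operatorname{ind}W_-=\wind(F,-a)$, and \eqref{index} follows.
\end{proof}

Next we show that a positive index produces families of L\'evy densities. The difficulty is to keep them non-negative, since the positive cone of $\X_a$ has empty interior. We also keep track of $\ell(\rho):=\int(e^y-1)\rho(y)\,dy$, which equals $\psi(1)$.

\begin{proposition}\label{prop:family}
Let $\rho_0\in\X_a$ be non-negative and non-zero, and let $\Phi'(\rho_0)$ be Fredholm of index greater than $d$. Then there is an injective real-analytic family of non-negative $\rho_\theta\in\X_a$, $\theta\in(-1,1)^d$, on which $\Phi$ is constant and $\ell(\rho_\theta)=\ell(\rho_0)$.
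\end{proposition}

\begin{proof}
The restriction $L$ of $\Phi'(\rho_0)$ to $H:=\ker\ell$ is Fredholm of index at least $d$. Let $e_1,\dots,e_n$ be a basis of $\ker L$. Let $Q$ be a bounded projection of $\X_a$ with kernel $L(H)$, so that its rank is at most $n-d$. Choose a bounded operator $B$, with values in a closed complement of $\ker L$ in $H$, such that $LB=1-Q$. Every bounded operator on an $L^1$ space has a modulus \cite{ck64}, that is, there is a bounded positive operator $|B|$ with $|Bh|\le|B||h|$.

Put $\Nc(h):=\Phi(\rho_0+h)-\Phi(\rho_0)-\Phi'(\rho_0)h$. Define $\Nc^*$ in the same way, with $1+n$ in place of $1-n$ in \eqref{Phi}. The maps $\mu_n$ are positive, so $\Nc^*$ is increasing on non-negative functions and
\begin{equation}\label{major}
|\Nc(b+h)-\Nc(b)|\le\Nc^*(|b|+|h|).
\end{equation}
Both $\Nc$ and $\Nc^*$ vanish at $0$ and have Lipschitz constant $O(\varepsilon)$ on the ball of radius $\varepsilon$.

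Fix $f$ with $|f|\le C\rho_0$ and $\ell(f)=1$, and put $b(g):=g-\ell(g)f$. For small $\varepsilon>0$, the contraction principle gives $g\ge0$ with $\|g\|=O(\varepsilon)$ and
\[
g=\varepsilon\sum_i|e_i|+|B|\,\Nc^*(|b(g)|+g).
\]
Write $b=b(g)$. For $\eta\in(-\varepsilon,\varepsilon)^n$, consider the equation
\[
h=\sum_i\eta_ie_i-B\big(\Nc(b+h)-\Nc(b)\big).
\]
By \eqref{major}, the right-hand side maps the closed set $\{h\in H:|h|\le g\}$ into itself, and it is a contraction there. Its fixed point $h(\eta)$ is real-analytic in $\eta$ by the implicit function theorem. It is injective because its component in $\ker L$ is $\sum_i\eta_ie_i$.

The function $\rho^\eta:=\rho_0+b+h(\eta)=(\rho_0-\ell(g)f)+(g+h(\eta))$ is non-negative for small $\varepsilon$, and $\ell(\rho^\eta)=\ell(\rho_0)$. Finally,
\[
\Phi(\rho^\eta)-\Phi(\rho_0+b)=Lh+\Nc(b+h)-\Nc(b)=Q\big(\Nc(b+h)-\Nc(b)\big).
\]
So $\eta\mapsto\Phi(\rho^\eta)$ maps an $n$-dimensional cube analytically into an affine space of dimension at most $n-d$. Near a point of maximal rank, its level sets are analytic manifolds of dimension at least $d$.
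\end{proof}

To make the index large we count zeros. The next two lemmas are proved in Section \ref{sec:lemmas}. In both, $p\ge1$ is fixed and $r:=1/(100p)$.

\begin{lemma}\label{lem:few}
As $\lambda\to\infty$, the number of zeros of $F$ in $\Re z\ge-2p$ is $o(\lambda^2)$, uniformly over L\'evy measures of mass $\lambda$ carried by $[-2r,-r/2]$.
\end{lemma}

\begin{lemma}\label{lem:many}
Let $\Pi=\lambda\delta_{-r}$. For all large $\lambda$, the function $G$ has at least $c\lambda^2$ zeros in $\Re z>2p$, where $c>0$ depends only on $p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Let $\lambda$ be large, and let $\rho_0$ be the uniform density of mass $\lambda$ on a short interval centred at $-r$. As the interval shrinks, $G$ converges locally uniformly on $\Re z>0$ to the function of Lemma \ref{lem:many}. By Hurwitz's theorem, we can fix the interval inside $[-2r,-r/2]$ so that $G$ has at least $c\lambda^2$ zeros in $\Re z>2p$.

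By \eqref{Gsymbol}, $F-1$ and $G-1$ are Laplace transforms of integrable functions carried by $(-\infty,0]$. They tend to $0$ as $|z|\to\infty$ in $\Re z\ge-2p$ and in $\Re z\ge p$ respectively. Choose $a\in(p,2p)$ such that $F$ has no zero on $\Re z=-a$ and $G$ has none on $\Re z=a$. The argument principle and Lemma \ref{lem:few} give
\begin{equation}\label{big}
\wind(F,-a)-\wind(G,a)=\#\{\Re z>a:G(z)=0\}-\#\{\Re z>-a:F(z)=0\}\ge c\lambda^2-o(\lambda^2).
\end{equation}
This exceeds $d$ for large $\lambda$. Theorem \ref{thm:index} and Proposition \ref{prop:family} give the required family, which lies in $\X_a\subset\X_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asian}]
Take $\rho_0$ from the previous proof with $p=1$, and write $a_0\in(1,2)$ for the weight chosen there. Since $-\lambda<\ell(\rho_0)\le-c\lambda$, the number $\vartheta:=\gamma-\ell(\rho_0)$ lies in $(0,2\lambda)$ for large $\lambda$. We correct $\ell$ by adding rare, large positive jumps:
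\[
\rho_R:=\rho_0+(1+R^{-1})\vartheta\chi_R,\qquad\chi_R(y):=R^{-1}e^{-(1+1/R)y}\ind{\{y>0\}},\qquad\hat\chi_R(z)=\frac1{1+R(1-z)} .
\]
Then $\ell(\rho_R)=\gamma$, and $\rho_R\in\X_a$ for $a<1+1/R$. We show that for large $R$ this costs at most $O(\lambda)$ in the index. Quantities attached to $\rho_R$ carry the label $R$.

We have $\hat\chi_R(a_0-1)\to0$ as $R\to\infty$. The variable $\log I$ lies between the sum of the negative jumps and the sum of the positive jumps. Hence the functions $f_n$ of \eqref{Fs} satisfy
\begin{equation}\label{fconv}
\sum_n\ \sup_{-a_0\le\Re w\le a_0-1}|f_n^R(w)-f_n(w)|\longrightarrow0 .
\end{equation}
In particular $\wind(F^R,-a_0)=\wind(F,-a_0)$ for large $R$.

Inserting \eqref{Fs} into \eqref{Cs} gives
\begin{equation}\label{Gseries}
G^R(z)=z(z+1)\int_0^1(1-u)e^{(1-u)\hat\rho_R(z)}F^R_u(z-1)\,du=\sum_{n\ge0}\frac{z(z+1)}{(z+n)(z+n+1)}\,\epsilon_n^R(z),
\end{equation}
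where $\sum_n\epsilon_n^R(z)u^n=e^{(1-u)\hat\rho_R(z)}\sum_nf_n^R(z-1)u^n$. This continues $G^R$ holomorphically to the strip $1\le\Re z\le a_0$, apart from the point $1+1/R$. The fractions in \eqref{Gseries} have modulus at most $1$, and $\sum_n\epsilon_n^R(z)=F^R(z-1)$. So $G^R$ tends to $1$ at both ends of the strip. By \eqref{fconv}, $G^R\to G$ uniformly on the strip outside any neighbourhood of $1$. In particular $\wind(G^R,a_0)=\wind(G,a_0)$ for large $R$.

Consider the circle $\Gamma_R$ given by $z=1+(1+\kappa e^{i\omega})/R$, where $\kappa\in[\frac13,\frac12]$. On it $\hat\chi_R=-e^{-i\omega}/\kappa$. By \eqref{fconv} and \eqref{Gseries}, uniformly in $\omega$,
\[
G^R(z)\longrightarrow2e^\lambda\,\mathcal H\big(\ell(\rho_0)-\vartheta e^{-i\omega}/\kappa\big),\qquad\mathcal H(m):=\int_0^1se^{sm}ds .
\]
Choose $\kappa$ so that the limit has no zero. By Jensen's formula, $\mathcal H$ has $O(\lambda)$ zeros in $|m|\le7\lambda$. So for large $R$ the winding number of $G^R$ along $\Gamma_R$ is $O(\lambda)$.

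Fix such an $R$. Choose $a\in(1,1+\frac1{2R})$ so that $F^R$ has no zero on $\Re z=-a$ and $G^R$ has none on $\Re z=a$. Apply the argument principle to $F^R$ in $-a_0<\Re z<-a$, and to $G^R$ in the part of $a<\Re z<a_0$ outside $\Gamma_R$. This gives
\[
\wind(F^R,-a)\ge\wind(F,-a_0),\qquad\wind(G^R,a)\le\wind(G,a_0)+O(\lambda).
\]
By \eqref{index} and \eqref{big}, the index of $\Phi'(\rho_R)$ on $\X_a$ is at least $c\lambda^2-o(\lambda^2)$. For large $\lambda$, Proposition \ref{prop:family} gives the required family, with $\psi(1)=\ell(\rho_R)=\gamma$.
\end{proof}

\section{Proofs of Auxiliary Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:real}]
By \eqref{rec}, $M(x)=xe^{\psi(x)}\int_0^1e^{-s\psi(x)}M_s(x-1)\,ds$. Put $A:=\psi(x)+x|\psi(1)|$. For large $x$, \eqref{jensen} and Markov's inequality for the gamma law give
\[
\Big(1-\frac xA\Big)A^{-x}\le\frac{M(x)e^{-\psi(x)}}{\Gamma(x+1)}\le\big(\psi(x)-\psi(x-1)\big)^{-x}.
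\]
Since $\psi(x-1)\ge x$ and $\psi(x-1)/\psi(x)\to0$, it follows that
\[
\log\frac{M(x)}{\Gamma(x+1)}=\psi(x)-x\log\psi(x)+O\Big(\frac{x\psi(x-1)}{\psi(x)}\Big).
\]
The same holds for $\tilde\psi$, with the same left-hand side. The function $u\mapsto u-x\log u$ has derivative at least $\frac12$ for $u\ge2x$. Hence
\[
|D(x)|\le Cx\Big(\frac{\psi(x-1)}{\psi(x)}+\frac{\tilde\psi(x-1)}{\tilde\psi(x)}\Big).
\]
In particular $D(x)=o(x)$. By \eqref{LK} we get $\psi\sim\tilde\psi\sim P/2$, and the stated bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:complex}]
Write $\alpha:=\psi(z)$ and $\beta:=\psi(z-1)$. By \eqref{LK} and Lemma \ref{lem:real}, for large $x$ we have $|\psi(w)|\le P(u)$ whenever $u\in[x-2,x]$, $0\le\Re w\le u$ and $|\Im w|\le1$.

We first bound $M(z-1)$ from below. Let $\mathcal L(w):=\int_0^\infty e^{-\beta u}M_u(w)\,du$ for $1\le\Re w\le x-2$ and $\Im w=y$. This converges by \eqref{jensen} and \eqref{good}. By \eqref{rec},
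\[
\mathcal L(w)=\frac{w}{\beta-\psi(w)}\,\mathcal L(w-1),\qquad\Re w\ge2,
\]
and here $|\beta-\psi(w)|\le2P(x-1)$. We iterate this from $z-2$ down to a point $w_0$ with $1\le\Re w_0<2$. As $u\to0$, we have $u^{-w_0}M_u(w_0)\to1$ uniformly in such $w_0$, because $I_\xi(u)/u\to1$ almost surely and, by \eqref{jensen}, in $L^2$. Since $\Re\beta\ge|\beta|/8$, it follows that $\beta^{1+w_0}\mathcal L(w_0)=\Gamma(1+w_0)+o(1)$. Hence
\[
|\mathcal L(z-2)|\ge c\,(2P(x-1))^{-x}=e^{-o(P(x-1))}.
\]
By \eqref{jensen}, the part $u>1$ of this integral is at most $\int_1^\infty e^{-u(\Re\beta-P(x-2)-x)}du\le e^{-P(x-1)/9}$ in modulus. So \eqref{rec} gives
\begin{equation}\label{Mbig}
|M(z-1)|=\Big|(z-1)e^\beta\int_0^1e^{-\beta u}M_u(z-2)\,du\Big|\ge e^{P(x-1)/10}.
\end{equation}

Next, applying \eqref{rec} twice gives the exact identity
\begin{equation}\label{twostep}
(\beta-\alpha)M(z)=zM(z-1)-\mathcal R,\qquad\mathcal R:=z(z-1)\int_0^1e^{(1-u)\alpha}M_u(z-2)\,du .
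\end{equation}
The same identity holds for $\tilde\xi$, with the same $M(z)$ and $M(z-1)$. By \eqref{good} and \eqref{jensen}, both $|\mathcal R|$ and $|\tilde{\mathcal R}|$ are at most $5|z|^2e^{P(x-2)}/P(x)$. Since $|\beta-\alpha|\le2P(x)$, relations \eqref{Mbig} and \eqref{twostep} give $|M(z)|\ge e^{P(x-1)/10}/P(x)$. Subtracting the two identities, we obtain
\[
|D(z)-D(z-1)|=\frac{|\mathcal R-\tilde{\mathcal R}|}{|M(z)|}\le10|z|^2e^{P(x-2)-P(x-1)/10}\le e^{-P(x-1)/20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minmod}]
Fix $z_0\in(2,3)$ with $f(z_0)\ne0$, and $x_1\ge4$ with $V(x_1)\ge2+|\log|f(z_0)||$. Let $x_{k+1}$ be the largest $x\le x_k+1$ with $V(x)\le2V(x_k)$. Each step increases $x+\log_2V(x)$ by at least $1$, so $x_k\to\infty$. Fix $k$, and put $X:=x_{k+1}$ and $L:=XV(X)$. Then $L\ge k$.

The function $w(z):=\tan\frac{\pi(2z-1-X)}{4(X-1)}$ maps the strip $1<\Re z<X$ conformally onto the unit disc, and $|w'(z)|\ge c/X$ for $|y|\le1$. Write
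\[
e^{-V(X)}f(z)=f_0(w)\prod_jb_j(w),
\]
where the $b_j$ are the Blaschke factors of the zeros $w_j$ and $0<|f_0|\le1$. The point $w(z_0)$ is at distance at least $c/X$ from the unit circle, and there the product has modulus at least $e^{-2V(X)}$. Hence $\sum_j(1-|w_j|)\le CL$. By Harnack's inequality, $-\log|f_0(w)|\le CL/(1-|w|)$.

Let $x_k\le x\le X-L^{-2}$ and $|y|\le1$. By Koebe's theorem, $1-|w(z)|\ge2c_1L^{-3}$ for an absolute constant $c_1>0$. At most $CL^4$ zeros satisfy $1-|w_j|\ge c_1L^{-3}$. Discard those $x$ that lie within $L^{-6}$ of the real part of one of the corresponding zeros of $f$. For the remaining $x$, Koebe's theorem gives $|w(z)-w_j|\ge cL^{-7}$ for every $j$. Since $-\log|b_j(w)|\le(1-|w_j|)/|w-w_j|^2$, we obtain $\log|f(z)|\ge-CL^{15}$. As $L\le4xV(x)$, this is the claimed bound for large $x$. The excluded part of $[x_k,x_{k+1}]$ has measure $O(L^{-2})=O(k^{-2})$, which is summable.
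\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few}]
Fix an integer $K>2p$, and put $f(w):=F(w-K)$ for $\Re w\ge0$. If $T$ is the time of the $(K+1)$-th jump, then $e^{-2rK}\min\{T,1\}\le I\le1$ and $\E[T^{-K}]=\lambda^K/K!$. So, for large $\lambda$,
\begin{equation}\label{crude}
\log|f|\le\lambda+\log\E[I^{-K}]\le2\lambda .
\end{equation}

Suppose that there are $n$ jumps in $[0,1]$, and let $1=v_0>\dots>v_n$ be the successive values of $e^\xi$. Then $I=\sum_kv_kU_k$, with $(U_k)$ uniform on the simplex. The Hermite--Genocchi formula states that $\E[\varphi^{(n)}(\sum_kv_kU_k)]/n!$ is the divided difference of $\varphi$ at $v_0,\dots,v_n$. Therefore
\[
\frac{\E\big[(\sum_kv_kU_k)^z\big]}{n!}=\frac1{(z+1)\cdots(z+n)}\sum_{k=0}^n\frac{v_k^{z+n}}{\prod_{j\ne k}(v_k-v_j)} .
\]
We have $|v_k-v_j|\ge\max\{v_k,v_j\}(1-e^{-r|k-j|/2})$. So for $\Re z\ge-K$ the $k$-th term of the sum has modulus at most
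\[
Cv_k^{-K}\prod_{j<k}\frac{v_k}{v_j}\le Ce^{2rKk-rk^2/4},
\]
and the sum is bounded uniformly in $n$. If $z=w-K$, $|w|\ge3\lambda$ and $\lambda\ge K$, then $|z+j|\ge\frac23|w|\ge2\lambda$ for all $j\ge1$. Multiplying by $\lambda^n$ and summing over $n\ge1$, we get, for some $C_K\ge3$,
\begin{equation}\label{far}
|f(w)-1|\le C_K\lambda/|w|,\qquad|w|\ge3\lambda .
\end{equation}

Put $s:=2C_K\lambda$. By \eqref{far}, all zeros $w_j$ of $f$ satisfy $|w_j|\le s$, and $|f(s)|\ge\frac12$. The Poisson--Jensen inequality for the half-plane, with \eqref{crude} and \eqref{far}, gives
\[
\sum_j\log\Big|\frac{s+\bar w_j}{s-w_j}\Big|\le\frac1\pi\int_\R\frac{s\log|f(ib)|}{s^2+b^2}\,db-\log|f(s)|\le\frac{4\lambda^2}{s}+O_K(1).
\]
The $j$-th term on the left is at least $\frac12\log(1+\Re w_j/s)\ge\Re w_j/(4s)$. So at most $16\lambda^2/(K-2p)+O_K(\lambda)$ zeros have $\Re w_j\ge K-2p$. Since $K$ is arbitrary, the lemma follows.
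\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:many}]
We start from the following formula, see \cite[Section 4]{bs21}. If $-\xi$ is a subordinator with Bernstein function $\phi$, if $s>0$, $\varphi:=s+\phi$ and $\Re z>0$, then
\[
\int_0^\infty e^{-st}M_t(z)\,dt=\frac{\Gamma(z+1)}{s\,W_\varphi(z+1)},\qquad W_\varphi(z+1)=\lim_{n\to\infty}\varphi(n+1)^z\prod_{k=1}^n\frac{\varphi(k)}{\varphi(z+k)} .
\]
Here $\phi(z)=\lambda(1-q^z)$ with $q:=e^{-r}$, and the product is a ratio of $q$-products, as in \cite{bby04}. Put $\zeta:=q^z$, $(y)_\infty:=\prod_{k\ge0}(1-yq^k)$ and $s=\lambda(u-1)$. Then
\[
\int_0^\infty e^{-\lambda ut}F_t(z)\,dt=\Gamma(z+1)(\lambda u)^{-z-1}\frac{(q\zeta/u)_\infty}{(1/u)_\infty},
\]
and this extends analytically to $\Re u>1$. By \eqref{Cs}, with $\hat\Pi(z)=\lambda\zeta$ in place of $\hat\rho(z)$, and by Laplace inversion,
\begin{equation}\label{contour}
G(z)=\frac{\Gamma(z+2)}{\lambda^{z+1}}\cdot\frac1{2\pi i}\int_{\Re u=2}e^{\lambda u}u^{-z-1}\frac{(q\zeta/u)_\infty}{(1/u)_\infty}\,\frac{du}{u-\zeta}.
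\end{equation}

We evaluate this at $z=i\beta\lambda-v/r$, where
\[
\beta\in[0.3,0.4],\qquad\beta\lambda\in\tfrac{2\pi}r\N,\qquad v\in\mathcal K:=\{0.85\le e^{\Re v}\le0.97,\ 0.2\le\Im v\le0.4\}.
\]
Then $\zeta=e^v$, $\Re\zeta>0.7$, and $\Re z$ is bounded and greater than $2p$. Move the contour to a line $\Re u=\kappa$, where $\kappa\in(0.2,0.3)$ is not a power of $q$. On this line $|u^{-z-1}|\le C|u|^{-\Re z-1}e^{\pi\beta\lambda/2}$, so the new integral is $O(e^{0.93\lambda})$. We cross finitely many poles $u=q^k$ with $k\ge1$, whose residues are $O(e^{q\lambda})$. We also cross the poles $u=1$ and $u=\zeta$, whose residues are
\[
e^\lambda\frac{(q\zeta)_\infty}{(q)_\infty(1-\zeta)}\qquad\text{and}\qquad e^{\lambda\zeta-(z+1)v}\frac{(q)_\infty}{(1/\zeta)_\infty}.
\]
So, uniformly in $\beta$ and $v$, the function $G$ is a non-zero multiple of
\begin{equation}\label{model}
1+A(v)e^{\lambda h(v)}+O(e^{-c\lambda}),\qquad h(v):=e^v-1-i\beta v,
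\end{equation}
where $A$ is holomorphic and zero-free near $\mathcal K$ and does not depend on $\lambda$ or $\beta$.

We have $\Re h=0$ on the arc given by $\Im v=\theta\in[0.25,0.35]$ and $e^{\Re v}=(1-\beta\theta)/\cos\theta$. On this arc $0.9\le e^{\Re v}\le0.96$, so it lies well inside $\mathcal K$. Also $|h'|\ge\Re e^v>0.7$. Let $v_*$ be a point of the arc, and put $v=v_*+\omega/(\lambda h'(v_*))$. For bounded $\omega$, \eqref{model} equals $1+A_*e^\omega+o(1)$, where $|A_*|=|A(v_*)|$ is bounded away from $0$ and $\infty$. By Rouch\'e's theorem, \eqref{model} has a zero within distance $C/\lambda$ of $v_*$.

As $v_*$ runs along the arc, we obtain at least $c\lambda$ distinct zeros for each admissible $\beta$. There are at least $c\lambda$ admissible values of $\beta$, and they correspond to disjoint sets of $z$. This gives at least $c\lambda^2$ zeros, with a new constant $c$.
\end{proof}

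\end{document}
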